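\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}
\title{Hydrodynamic Turbulence without Fusion Rules:\\
the Bridge Relation and the Linear Asymptote of the Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Scaling Relations for the Physicist and for the Mathematician}

At the Marseille colloquium of 1961 Kolmogorov amended the theory that he
had put forward twenty years earlier. Landau had objected that the rate of
energy dissipation fluctuates. The answer of Kolmogorov and Obukhov was to
tie the velocity difference across a distance $r$ to the dissipation
averaged over a ball of that size \cite{K62}. Kraichnan later asked why an
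average of a viscous quantity should govern the inertial range at all
\cite{Kra}.

The physicist may consider the matter settled. The best known consequence
of the proposal is the ``bridge relation'' $\mu=2-\zeta_6$ between the
exponent of the dissipation correlation and that of the sixth order
structure function. It agrees with the measured values, and in 1996 L'vov
and Procaccia obtained it from their fusion rules \cite{LP,LP4}. They also
predicted that the exponents $\zeta_n$ become linear in $n$ at high orders.
The mathematician observes that the fusion rules prescribe the asymptotics
of infinitely many correlation functions, and that they have not been
deduced from the equations of motion. The theorems that have been deduced
run in one direction: a fairly regular velocity cannot have a very
irregular dissipation.

Our aim is to treat both predictions of \cite{LP} on the basis of the
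Navier-Stokes equations, with no fusion rules. For stationary homogeneous
ensembles we prove that the simultaneous correlation of the dissipation
obeys
\begin{equation}
2-\zeta_6-2\beta_V\ \le\ \mu\ \le\ 2-\zeta_6+3\beta_W . \label{main}
\end{equation}
Here $\beta_V$ depends only on the statistics of velocity differences, and
$\beta_W$ only on those of the dissipation. Each vanishes when the
corresponding power law persists for as long as its own local Reynolds
number is large. Moreover, any two of the statements $\beta_V=0$,
$\beta_W=0$ and $\mu=2-\zeta_6$ imply the third. The same holds at every
order $n>4$ (Theorem~\ref{T1}), and there is a version with constants at
finite Reynolds number (Theorem~\ref{T2}).

For structure functions averaged over space and a finite time we prove,
assuming only bounded moments of the velocity and a bounded gradient of the
force, that the exponents have a linear asymptote $hn+c$ with
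\begin{equation}
0\le c\le 4-h \label{main2}
\end{equation}
(Theorem~\ref{T3}). Among weak solutions this bound is attained, and below
the Kolmogorov line the equations impose no further restriction
(Theorem~\ref{T4}).

We do not prove that $\beta_V=\beta_W=0$ in real turbulence. An exact
solution given below shows that neither this nor the bridge relation
follows from the equations, stationarity and homogeneity alone.

\section{Some History}

We consider a fluid in a periodic box,
\begin{equation}
\partial_t u+u\cdot\nabla u=-\nabla p+\nu\nabla^2u+f,\qquad \dv u=0 .
\label{NS}
\end{equation}
The force acts on large scales. We express this by choosing units in which
the box has side 1 and $|\nabla f|\le1$ for all $\nu$. We write
$\delta_yu=u(x+y)-u(x)$ for the full vector difference,
$S_n(y)=\av{|\delta_yu|^n}$, and $\epsilon=\nu|\nabla u|^2$. The mean of
$\epsilon$ is $\bar\epsilon$, and its average over a ball $B_r$ is
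$\epsilon_r$. If $S_n(y)\sim|y|^{\zeta_n}$ and
$\av{\epsilon_r^q}\sim r^{\tau_q}$, the refined similarity hypothesis of
\cite{K62} gives
\begin{equation}
\zeta_{3q}=q+\tau_q . \label{rsh}
\end{equation}
The bridge relation is the case $q=2$, with $\mu=-\tau_2$; see also
\cite{FSN}.

Paladin and Vulpiani \cite{PV} noticed that an event with
$\delta u\sim r^h$ should feel the viscosity where its local Reynolds
number $r\,\delta u/\nu$ falls to unity, that is at $r=\nu^{1/(1+h)}$.
Nelkin \cite{Nel} used this to predict the moments of velocity gradients.
Frisch and Vergassola \cite{FV} concluded that the power law of $S_n$ ends
at the scale given by $h=d\zeta_n/dn$. Related ideas underlie \cite{YS},
and their relation to the estimates for Leray solutions is discussed in
\cite{GV}. The derivation in \cite{LP,LP4} combines cross-over scales of
this kind with the fusion rules. We shall keep a form of the first
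ingredient and discard the second.

On the rigorous side, Eyink \cite{Ey1} bounded the moments of the energy
flux between scales by structure functions. De Rosa and Isett \cite{DI}
showed that dissipation on a set of lower dimension forces anomalous
exponents. The strongest result of this type known to us is due to De Rosa,
Drivas, Inversi and Isett \cite{DDII}: an Euler flow in
$L^n_tB^\sigma_{n,\infty}$ has its dissipation, as a distribution in space
and time, locally in $B^{2\sigma/(1-\sigma)-1}_{n/3,\infty}$. A recent
review is \cite{Dri}. These results bound the flux, or the dissipation
averaged over time as well as space, from above. They give no lower bound
on $\mu$ and no criterion for equality.

As for high orders, H\"older's inequality makes $\zeta_n$ concave, so that
$\zeta_n/n$ has a limit $h$. This is less than a linear asymptote, since
$\zeta_n-hn$ may grow like $\sqrt n$. For a single snapshot the Besov
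embedding gives $\zeta_n-hn\le3$ \cite{Ey2,Jaf}, and single realizations of
random cascades are known to have linear exponents at high orders
\cite{Lin}. For an average over time one must also know how long an extreme
event lasts, which is a dynamical question. Regularity in time was studied
in \cite{Ise,CDF}. Treating time as a fourth coordinate in the embedding
can, however, give nothing better than $c\le4$.

\section{Turbulence at the Viscous Threshold}

A proof of (\ref{rsh}) meets three difficulties.

(A) A large velocity difference need not dissipate much. A smooth vortex of
size $r$ and speed $U$ dissipates at the rate $\nu U^2/r^2$. This is
smaller than $U^3/r$ by the local Reynolds number $A=Ur/\nu$.

(B) The dissipation may come in short bursts. The energy balance controls
its integral over time, whereas $\mu$ refers to a single instant.

(C) A local balance equation contains the sweeping by larger eddies and the
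pressure due to distant ones.

We shall see that all three can be overcome at the price of powers of $A$.
This price is small at the lower end of the inertial range, and an exponent
can be read off there as well as anywhere else.

Suppose that for each $0<\nu\le1$ we have an ensemble of smooth solutions
of (\ref{NS}), invariant under translations of space and time, and that
each moment of $|u|$ is bounded uniformly in $\nu$. Isotropy is not needed.
We denote probabilities by $P_\nu$ and averages by $\av{\cdot}_\nu$, often
dropping the index. The symbol $\av{F;\mathcal E}$ is the average of $F$
times the indicator of the event $\mathcal E$. The letters $C$ and $c$ in
estimates stand for positive constants that do not depend on $r$ or $\nu$.
We compare the two velocities
\begin{equation}
V_r=\Big(\frac1{|B_r|^2}\int_{B_r}\!\int_{B_r}|u(a)-u(b)|^6\,da\,db\Big)^{1/6},
\qquad W_r=(r\epsilon_r)^{1/3}.
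\end{equation}

Difficulty (A) needs only kinematics.

\begin{lemma}\label{L1}
There is an absolute constant $C_0\ge1$ such that $V_r>U$ implies
$W_r>U/(C_0A)^{1/3}$, where $A=Ur/\nu$.
\end{lemma}

\begin{proof}
The Sobolev-Poincar\'e inequality in a three-dimensional ball reads
$V_r^2\le C_0r^2|B_r|^{-1}\int_{B_r}|\nabla u|^2=C_0rW_r^3/\nu$.
\end{proof}

The converse is false for general fields, and here the dynamics enters. We
remove the pressure by working with the vorticity. We remove the sweeping
by moving with the local mean velocity, in the spirit of \cite{BL,Vas}. The
estimate of vortex stretching is the one familiar from Serrin's criterion
\cite{Ser}, and the division by a power of the enstrophy is borrowed from
Foias, Guillop\'e and Temam \cite{FGT}. Stationarity then turns the balance
into a statement about a single instant.

\begin{lemma}\label{L2}
There is an absolute constant $C_1\ge1$ such that, if $A=Ur/\nu\ge1$ and
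$AU\ge r$, then
\begin{equation}
P(W_r>C_1AU)\le C_1\av{(V_r/U)^4;\,V_r>U}. \label{tail}
\end{equation}
\end{lemma}

\begin{proof}
Measure lengths in units of $r$ and times in units of $r^2/\nu$. Then
$r=\nu=1$, the level $U$ becomes $A$, and the gradient of the force is at
most $(r^2/\nu)^2\le A^4$. For a point $x$ let $\phi$ be the translate to
$x$ of a fixed smooth function with values in $[0,1]$, equal to 1 on
$B_{1/2}$ and supported in $B_1$. Let $\bar u(x,t)$ be the mean of $u$ over
$B_1(x)$, and put $v=u-\bar u(x,t)$, $\omega=\curl u$ and $g=\phi^2\omega$.
Define the following functions of $(x,t)$:
\[
Y=\int|g|^2,\qquad E=\int|\nabla g|^2,\qquad Z=\int\phi^2|\omega|^2,
\qquad V=V_1 .
\]
We have $\|v\|_{L^6(B_1(x))}\le CV$, and an integration by parts gives
\begin{equation}
Y\le Z=\int v\cdot\curl g\le CVE^{1/2}. \label{YZ}
\end{equation}
With $D=\partial_t+\bar u\cdot\nabla_x$, the vorticity equation yields
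\[
\tfrac12DY=\int\phi^4\omega\cdot
\big[\nabla^2\omega+\curl(v\times\omega)+\curl f\big].
\]
The first term equals $-E+\int|\nabla\phi^2|^2|\omega|^2\le-E+CZ$. The last
is at most $CA^4Y^{1/2}$. The second equals
\[
\int\curl g\cdot(v\times g)+2\int(\nabla\phi\times g)\cdot(v\times\phi\omega)
\le CV\|g\|_{L^3}\,(E^{1/2}+Z^{1/2}).
\]
By (\ref{YZ}) and the Sobolev inequality $\|g\|_{L^3}\le C(YE)^{1/4}$, this
is at most $CVY^{1/4}E^{3/4}+CV^{3/2}Y^{1/4}E^{1/2}$. Young's inequality
now gives
\begin{equation}
DY+E\le C\,\big(V^4Y+V^2+A^4Y^{1/2}\big). \label{bal}
\end{equation}

Let $K=MA^6$, with a constant $M\ge1$ to be chosen, and let
$\Phi(Y)=\max(0,K^{-1}-Y^{-1})$. Multiply (\ref{bal}) by $\Phi'(Y)$,
integrate over the box and a unit of time, and take the ensemble average.
The sweeping term drops out because $\dv\bar u=0$. The time derivative
drops out because $\Phi$ is bounded and the ensemble is stationary. All
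remaining terms are nonnegative, and by homogeneity
\[
\av{\frac{E}{Y^2};\,Y>K}
\le C\av{\frac{V^4}{K}+\frac{V^2}{K^2}+\frac{A^4}{K^{3/2}};\,Y>K}
\le\frac{C}{MA^2}\av{\max(1,V/A)^4;\,Y>K}.
\]
By (\ref{YZ}) the left side is at least $cA^{-2}P(Y>K,\ V\le A)$. For a
large absolute constant $M$ it absorbs the contribution of $V\le A$ to the
right side, and we find
\begin{equation}
P(Y>K\ \text{or}\ V>A)\le2\av{(V/A)^4;\,V>A}. \label{bad}
\end{equation}
Outside the event on the left,
\[
\int_{B_{1/2}(x)}|\nabla u|^2\le\int|\nabla(\phi^2v)|^2
=\int\big(|\curl(\phi^2v)|^2+|\dv(\phi^2v)|^2\big)\le C(Y+V^2)\le CA^6 .
\]
Cover $B_1$ by a fixed number of balls of radius $1/2$ and apply
(\ref{bad}) at each centre. Unless one of these events occurs we have
$W_1\le CA^2$. In the original units this is (\ref{tail}).
\end{proof}

To pass to exponents we use bounds that are uniform in the viscosity. For
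$X=V$ or $X=W$ let
\begin{equation}
z_X(n)=\liminf_{r\to0}\frac{\ln\sup_\nu\av{X_r^n}_\nu}{\ln r},
\end{equation}
and define $\zeta_n$ and $\tau_q$ in the same way. These are the usual
exponents whenever there is an inertial power law which the viscous range
does not overshoot. Clearly $z_W(3q)=q+\tau_q$.

For $n\ge6$ we have $z_V(n)=\zeta_n$. Indeed Jensen's inequality gives
$\av{V_r^n}\le\sup_{|y|\le2r}S_n(y)$, so that $z_V(n)\ge\zeta_n\ge0$.
Comparing the means of $u$ over nested balls gives
$S_n(y)^{1/n}\le C\sum_{j\ge-1}\langle V_{2^{-j}|y|}^n\rangle^{1/n}$, which
proves the reverse inequality when $z_V(n)>0$.

Let $\bar K(r)$ be the mean of $\av{\epsilon(x)\epsilon(x+y)}$ over
$|y|<r$, and let $-\mu$ be its uniform exponent. Since $\epsilon\ge0$ we
have $c\bar K(r)\le\av{\epsilon_r^2}\le C\bar K(2r)$, and therefore
$z_W(6)=2-\mu$. For $0<\mu<3$ it makes no difference if one subtracts
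$\bar\epsilon^2$, or averages over the shell $r/2<|y|<r$ only.

We still need to say where a power law ends. Consider a sequence of triples
$(r,\nu,U)$ with $r\to0$ and $A=Ur/\nu\to\infty$. We say that it {\em
carries} the $n$th moment of $X$ if
\begin{equation}
U^nP_\nu(X_r>U)\ge r^{z_X(n)+o(1)} .
\end{equation}
Let $\beta_X(n)$ be the infimum of $\limsup\,[\ln A/\ln(1/r)]$ over such
sequences, or $\infty$ if there are none. By a diagonal choice,
$\beta_X(n)=0$ means that some carrying sequence has $A=r^{-o(1)}$. In
words, the events responsible for the power law are already present just
above their viscous threshold.

\begin{theorem}\label{T1}
Let $n>4$, and let $z_V=z_V(n)$ and $z_W=z_W(n)$ be finite. Then
\begin{equation}
z_V-\frac n2\,\beta_W(n)\ \le\ z_W\ \le\ z_V+\frac n3\,\beta_V(n).
\label{two}
\end{equation}
Any two of the statements $\beta_V(n)=0$, $\beta_W(n)=0$ and $z_V=z_W$
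imply the third. For $n=6$ the inequalities are (\ref{main}), and the third
statement is $\mu=2-\zeta_6$.
\end{theorem}

\begin{proof}
Let $(r,\nu,U)$ carry the moment of $V$, and put $U'=U/(C_0A)^{1/3}$. By
Lemma~\ref{L1},
\[
\av{W_r^n}\ge U'^nP(W_r>U')\ge cA^{-n/3}r^{z_V+o(1)} .
\]
This proves the right inequality. The local Reynolds number of $U'$ is
$C_0^{-1/3}A^{2/3}$. Thus, if $A=r^{-o(1)}$ and $z_V=z_W$, the sequence
$(r,\nu,U')$ shows that $\beta_W=0$.

Next let $(r,\nu,U)$ carry the moment of $W$. Put $U'=U/(C_1A)^{1/2}$ and
$A'=U'r/\nu=(A/C_1)^{1/2}$, so that $U=C_1A'U'$. Since $z_W$ is finite,
$\bar\epsilon>0$ for some viscosity, and
$\av{W_r^n}\ge(\bar\epsilon r)^{n/3}$ gives $z_W\le n/3$. Hence
$U\ge r^{1/3+o(1)}$, and eventually $A'\ge1$ and $A'U'\ge r$.
Lemma~\ref{L2} gives
\begin{equation}
cA^{-n/2}r^{z_W+o(1)}\le U'^n\av{(V_r/U')^4;\,V_r>U'}\le\av{V_r^n},
\label{mid}
\end{equation}
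which proves the left inequality. In particular $\beta_V=\beta_W=0$ implies
$z_V=z_W$.

Suppose finally that $A=r^{-o(1)}$ in (\ref{mid}) and that $z_V=z_W=z$. The
middle term is at most $16\sum_{j\ge0}2^{-j(n-4)}m_j$, where
$m_j=(2^jU')^nP(V_r>2^jU')$. Since $n>4$, each member of the sequence has
an index $j$ with $m_j\ge c\,2^{j(n-4)/2}r^{z+o(1)}$. But
$m_j\le\av{V_r^n}\le r^{z-o(1)}$, so that $2^j=r^{-o(1)}$. The sequence
$(r,\nu,2^jU')$ therefore carries the moment of $V$ and shows that
$\beta_V=0$.
\end{proof}

The condition $\beta_X=0$ can be checked on moments. It holds if the power
law extends down to the cutoff of \cite{FV}.

\begin{lemma}\label{L3}
Let $z_X$ be finite near $n$ and differentiable at $n$, with value $z$ and
slope $h$. Suppose that for every $\gamma>0$ one has
$\av{X_r^n}_\nu\ge r^{z+o(1)}$ when $\nu=r^{1+h+2\gamma}$ and $r\to0$. Then
$\beta_X(n)=0$.
\end{lemma}

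\begin{proof}
The events $X_r\le r^{h+\gamma}$ and $X_r>r^{h-\gamma}$ contribute to
$\av{X_r^n}$ at most $r^{s(h+\gamma)}\av{X_r^{n-s}}$ and
$r^{-s(h-\gamma)}\av{X_r^{n+s}}$ respectively. For a small fixed $s>0$ both
are $O(r^{z+s\gamma/2})$, by differentiability. Hence
$P(X_r>r^{h+\gamma})\ge r^{z-n(h-\gamma)+o(1)}$. With $U=r^{h+\gamma}$ we
have $U^nP(X_r>U)\ge r^{z+2n\gamma+o(1)}$ and $A=r^{-\gamma}$. Now let
$\gamma\to0$ slowly enough as $r\to0$.
\end{proof}

Suppose, then, that the power laws of $S_{3q}$ and of $\av{\epsilon_r^q}$
both reach their cutoffs in this sense, each cutoff being computed from its
own slope. No relation between the two fields has been assumed, and yet
(\ref{rsh}) follows for every such $q\ge2$.

Some condition of this kind is indispensable. Let $\theta(x_1)$ be a square
wave of unit amplitude, smoothed over a width $C\nu^{1/3}$. The field
$u=(0,0,\theta)$ is a steady solution of (\ref{NS}) with
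$f=(0,0,-\nu\theta'')$, and $|\nabla f|\le1$ if $C$ is large. A random
translation makes it homogeneous. It has $\zeta_6=1$, while $\epsilon$ is
uniformly bounded and $\mu=0$. Mixed with probability $1/2$ into any
turbulent ensemble with $\mu<1$, it leaves $\mu$ unchanged, gives
$\zeta_6\le1$, and destroys the bridge. The reason is that its vortex
sheets are smoothed at a local Reynolds number of order $\nu^{-2/3}$.

The first two lemmas also give a statement inside the inertial range of one
flow, with no power laws assumed. The idea is to compare that flow with
another one, whose viscosity is chosen to put the event under study at its
threshold. Fix $r$, $\nu$ and numbers $N>4$, $\Lambda\ge1$. Call $X$ {\em
insensitive to viscosity} if, for all $\nu'\ge\nu$ and all
$U\ge\max(r,\Lambda\nu'/r)$,
\begin{equation}
P_\nu(X_r>\Lambda U)\le\Lambda\,P_{\nu'}(X_r>U)+\Lambda\,(r/U)^N ,
\label{ins}
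\end{equation}
and the same holds with $P_\nu$ and $P_{\nu'}$ interchanged. This says that
the viscosity matters only up to a factor $\Lambda$ for events whose local
Reynolds number exceeds $\Lambda$. For $\nu'>1$ we take the fluid at rest.
Then (\ref{ins}) is just a bound on the far tail $U>\Lambda/r$.

\begin{theorem}\label{T2}
Let $V$ and $W$ be insensitive to viscosity, and write
$\|X\|_n=\av{X_r^n}_\nu^{1/n}$. For $4<n<N$, with $C=C(n,N)$,
\begin{equation}
\|V\|_n\le C\Lambda^5\Big(\|W\|_n+\frac\nu r+r\Big),\qquad
\|W\|_n\le C\Lambda^5\Big(\|V\|_n+\frac\nu r+r\Big). \label{const}
\end{equation}
The first inequality holds for $1\le n<N$. It also holds with $\min(V,W)$
in place of $W$, if this variable is insensitive to viscosity.
\end{theorem}

\begin{proof}
Let $U\ge U_0=\max(r,\Lambda\nu/r)$, choose $\nu'=Ur/\Lambda$, and put
$e=(r/U)^N$. At viscosity $\nu'$, Lemma~\ref{L1} shows that
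$V_r>C_0^{1/2}\Lambda^2U$ implies $\min(V_r,W_r)>\Lambda U$. Using
(\ref{ins}) before and after this step we obtain
\begin{equation}
P_\nu(V_r>C_0^{1/2}\Lambda^3U)\le\Lambda^2P_\nu(W_r>U)+2\Lambda^2e,
\label{c1}
\end{equation}
and likewise for the minimum. Next apply Lemma~\ref{L2} at viscosity $\nu'$
and level $\Lambda U$, where $A=\Lambda^2$:
\[
P_{\nu'}(W_r>C_1\Lambda^3U)\le
C_1\av{(V_r/\Lambda U)^4;\,V_r>\Lambda U}_{\nu'} .
\]
For any $X\ge0$ one has
$\av{(X/U)^4;X>U}=P(X>U)+4U^{-4}\int_U^\infty s^3P(X>s)\,ds$. We use this
with $X=V_r/\Lambda$ and apply (\ref{ins}) for $V$ at each level $s\ge U$.
Applying (\ref{ins}) for $W$ as well, we get
\begin{equation}
P_\nu(W_r>C_1\Lambda^4U)\le
C\Lambda^2\big[\av{(V_r/U)^4;\,V_r>U}_\nu+e\big]. \label{c2}
\end{equation}
Now integrate (\ref{c1}) and (\ref{c2}) against $nU^{n-1}dU$. The omitted
levels $U<U_0$ contribute at most $U_0^n$. The integral of $e$ is at most
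$nr^n/(N-n)$, and that of the truncated moment in (\ref{c2}) is at most
$n\av{V_r^n}_\nu/(n-4)$. Taking $n$th roots gives (\ref{const}).
\end{proof}

Suppose that $\Lambda$ stays bounded and that $\bar\epsilon$ is of order
one. Since $\|W\|_n\ge(\bar\epsilon r)^{1/3}$ for $n\ge3$, the terms
$\nu/r+r$ are negligible throughout the classical inertial range
$(\nu^3/\bar\epsilon)^{1/4}\ll r\ll1$. There
$\av{V_r^3}\le C\bar\epsilon r$, and
\[
c\,r^{-q}\av{V_r^{3q}}\le\av{\epsilon_r^q}\le C\,r^{-q}\av{V_r^{3q}},
\qquad 4<3q<N .
\]
If the minimum is insensitive too, the last assertion of the theorem and
H\"older's inequality make $\av{\epsilon_r^qV_r^m}$ comparable to
$r^{-q}\av{V_r^{m+3q}}$ for $m,q\ge0$ and $4<m+3q<N$. These are the mixed
bridge relations of \cite{LP4}, written for averages over a ball.

\section{Turbulence as a Finite Record}

We turn to the second prediction. Consider any family of weak solutions of
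(\ref{NS}) for $0<t<T$, with arbitrary viscosities $\nu\ge0$ and with
$|\nabla f|\le1$. It may be a sequence of smooth flows with $\nu\to0$, or a
single Euler flow. No statistical symmetry and no energy inequality is
required. We assume only that $\int_{t_0}^T\!\int|u|^n$ is bounded over the
family for each $n$ and each $t_0>0$. Let $\hat\zeta_n$ be the supremum of
those $z\le n$ for which
\begin{equation}
\int_{t_0}^T\!\!\int|\delta_yu|^n\,dx\,dt\le C(t_0)\,|y|^z \label{rec}
\end{equation}
for all members of the family, all $|y|\le1$ and all $t_0>0$. Then
$\hat\zeta_n\ge0$. By H\"older's inequality $\hat\zeta_n$ is concave and
$\hat\zeta_n/n$ does not increase.

An eddy of size $r$ and speed $r^h$ needs a time $r^{1-h}$ to form. If it
occurs even once, it should fill a fraction $r^{4-h}$ of the record. To
prove this we use a coarse-grained form of the balance equations of
\cite{LP}, in which a moment of order $n-1$ is fed by one of order $n$.
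Written for the vorticity they contain no pressure, and their viscous term
has a definite sign, so that it need not be evaluated.

\begin{theorem}\label{T3}
The ratio $(\hat\zeta_n-4)/(n-1)$ is nondecreasing for $n\ge3$.
Consequently there are $0\le h\le1$ and $0\le c\le4-h$ such that
\[
\hat\zeta_n=hn+c+o(1)\qquad(n\to\infty).
\]
If a tangent to the graph of $\hat\zeta_n$ at some $n_*\ge3$ passes through
the point $(1,4)$, then $\hat\zeta_n$ is exactly linear for $n\ge n_*$.
\end{theorem}

\begin{proof}
In this proof $\|\cdot\|_n$ is the $L^n$ norm over the box. A bar denotes
convolution with $r^{-3}G(\cdot/r)$, where $G$ is a smooth probability
density supported in $B_1$. Put
$\sigma=\overline{u\otimes u}-\bar u\otimes\bar u$, and let $s(t)^n$ be the
mean of $\|\delta_yu(t)\|_n^n$ over $|y|<r$. Neither $\nabla\bar u$ nor
$\sigma$ changes when a constant is added to $u$. To evaluate them and
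their derivatives at $x$ we may therefore subtract $u(x)$ and put the
derivatives on $G$. As in \cite{CET}, this gives
\[
\|\nabla\bar u\|_n\le Cs/r,\qquad\|\nabla\nabla\sigma\|_{n/2}\le Cs^2/r^2 .
\]
The field $\bar\omega=\curl\bar u$ is smooth in space and absolutely
continuous in time, and it obeys
\[
\partial_t\bar\omega+\bar u\cdot\nabla\bar\omega-\nu\nabla^2\bar\omega
=\bar\omega\cdot\nabla\bar u-\curl\dv\sigma+\curl\bar f .
\]
The right side has $L^{n/2}$ norm at most $C(s^2/r^2+1)$. Multiply by
$|\bar\omega|^{n-3}\bar\omega$ and integrate. The sweeping term vanishes
and the viscous term is dissipative, so that
\[
\frac d{dt}\|\bar\omega\|_{n-1}^{n-1}
\le C\|\bar\omega\|_n^{n-2}(s^2/r^2+1)\le C(s^n/r^n+1).
\]
The last expression also bounds $\|\bar\omega\|_{n-1}^{n-1}$ itself. Take
$-1<z<\hat\zeta_n$. Integrate in time, average the starting time over
$(t_0/2,t_0)$, and use (\ref{rec}). The result is
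\begin{equation}
\sup_{t_0\le t<T}\|\bar\omega(t)\|_{n-1}^{n-1}\le Cr^{z-n}. \label{sup}
\end{equation}

Let $u_j$ be the Littlewood-Paley component of $u$ at wave numbers
$|k|\sim2^j$. Choose $r$ to be a small fixed multiple of $2^{-j}$, so that
$|\hat G(rk)|\ge1/2$ at these wave numbers. By the Biot-Savart law $u_j$ is
the convolution of $\bar\omega$ with $r^{-2}\kappa(\cdot/r)$, for a fixed
Schwartz kernel $\kappa$. Young's inequality and (\ref{sup}) give, for
$t\ge t_0$,
\[
\|u_j\|_n\le Cr\|\bar\omega\|_n\le Cs,\qquad
\|u_j\|_\infty\le Cr^{1-3/(n-1)}\|\bar\omega\|_{n-1}\le Cr^{(z-4)/(n-1)} .
\]
For $m>n$ it follows that
\[
\int_{t_0}^T\|u_j\|_m^m\,dt\le C2^{-jz'},\qquad
z'=z+(m-n)\frac{z-4}{n-1}=4+(m-1)\frac{z-4}{n-1}.
\]
Here $z'<m$. If $z'>0$, the space-time $L^m$ norm of $\delta_yu$ is at most
$C\sum_j\min(1,2^j|y|)\,2^{-jz'/m}\le C|y|^{z'/m}$, and so
$\hat\zeta_m\ge z'$. If $z'\le0$ this inequality is trivial. Letting
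$z\to\hat\zeta_n$ proves the monotonicity.

Let $h=\lim\hat\zeta_n/n$. The function $\hat\zeta_n-hn$ is concave and
nonnegative on a half-line, and hence nondecreasing. The monotone ratio
tends to $h$, so it never exceeds $h$. This says that
$\hat\zeta_n-hn\le4-h$, and the limit $c$ exists. Finally, beyond $n_*$ the
graph lies on or below the tangent by concavity, and on or above it by the
monotonicity.
\end{proof}

Thus the exponents of a finite record cannot contain an unbounded sublinear
term such as $\sqrt n$ or $\ln n$. If they saturate, they do so at a level
not exceeding 4.

To see that nothing more can be said we superpose rescaled eddies, as
Jaffard did with wavelets \cite{Jaf}. We need two known solutions of the
unforced Euler equations in $\mathbb R^3$. The first is Gavrilov's nonzero
smooth steady flow with compact support \cite{Gav}. The second is due to
Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas (\cite{EPP}, Theorem 1.7,
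applied to the zero subsolution): for each $\alpha<1/3$ there is a nonzero
$C^\alpha$ weak solution with compact support in
$\mathbb R^3\times[0,\infty)$. After time reversal and rescaling it is a
transient flow, defined for $t\le0$ and zero for $t\le-1$. We take both
flows to be supported in $B_1$.

\begin{theorem}\label{T4}
Let $n_0\ge3$, and let $\zeta(n)\ge0$ be concave for $n\ge n_0$. Suppose
that $\zeta(n)/n$ is nonincreasing, that $(\zeta(n)-4)/(n-1)$ is
nondecreasing, and that $\zeta(n_0)<n_0/3$. Then a single continuous weak
solution of (\ref{NS}) with $\nu=0$ and $f=0$ has $\hat\zeta_n=\zeta(n)$
for all $n\ge n_0$. In particular every pair $0\le h<1/3$, $0\le c\le4-h$
occurs in Theorem~\ref{T3}.
\end{theorem}

\begin{proof}
Fix $\alpha$ with $\zeta(n_0)/n_0<\alpha<1/3$, so that
$\zeta(n)\le\alpha n$. The function $\zeta$ is continuous and
nondecreasing, and it is the infimum of countably many of its tangents. By
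the two monotonicity assumptions, their slopes $h_k$ and intercepts $c_k$
satisfy $0\le h_k<1/3$ and $0\le c_k\le4-h_k$. List the tangents so that
each occurs infinitely often, starting from a large index $k$. Put
$r_k=2^{-k^2}$ and $a_k=2^{-k}r_k^{h_k}$.

If $c_k\le3$, let $w$ be the steady flow and put $d_k=3-c_k$. Otherwise let
$w$ be the transient flow and put $d_k=4-h_k-c_k$. In both cases
$0\le d_k\le3$, and
\[
a_k\,w\big((x-x_0)/r_k,\ a_k(t-T)/r_k\big)
\]
solves the Euler equations for $t<T$. In the second case it lasts for at
most $r_k/a_k<T$. Take disjoint cubes of sides $2^{-k}$ in the box. Inside
the $k$th cube choose $\lceil8^{-k-5}r_k^{-d_k}\rceil$ disjoint cubic cells
of side $10r_k$, and put one copy at the centre of each. Call the sum of
these copies $u^{(k)}$. The supports are disjoint and $a_k\to0$, so
$u=\sum_ku^{(k)}$ is a continuous weak solution.

With norms now taken over space and time, counting the copies gives
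\[
C^{-1}2^{-k(n+3)}r_k^{h_kn+c_k}\le\|u^{(k)}\|_n^n
\le C\,2^{-k(n-1)}r_k^{h_kn+c_k}.
\]
H\"older continuity of $w$ gives
$\|\delta_yu^{(k)}\|_n\le C\min(1,|y|/r_k)^\alpha\|u^{(k)}\|_n$. Since
$h_kn+c_k\ge\zeta(n)$ and $0\le\zeta(n)\le\alpha n$, summation over $k$
yields $\|\delta_yu\|_n^n\le C|y|^{\zeta(n)}$. Hence
$\hat\zeta_n\ge\zeta(n)$.

Conversely, a shift with $|y|=3r_k$ moves every copy of generation $k$ into
the empty part of its cell. For this shift
$\|\delta_yu\|_n^n\ge\|u^{(k)}\|_n^n\ge r_k^{h_kn+c_k+o(1)}$, and the same
is true on every interval $(t_0,T)$. So $\hat\zeta_n$ lies on or below each
tangent. The last assertion follows by taking $\zeta(n)=hn+c$ and $n_0$
large.
\end{proof}

The same construction shows that the record in Theorem~\ref{T3} must be
finite. Use only steady eddies, for which $\alpha=1$. When $c_k>3$, include
a single copy with probability $r_k^{c_k-3}$, and translate the whole field
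at random. The estimates above hold for the ensemble average, and the
condition $c_k\le4-h_k$ is no longer needed. One obtains, for instance, a
stationary homogeneous ensemble of bounded Euler flows with
$\zeta_n=\sqrt{n/3}$ for $n\ge3$, which has no linear asymptote.

\section{Summary}

The argument had four steps. First, near the viscous threshold a large
velocity difference forces a large dissipation, for kinematic reasons.
Second, the converse holds in probability and at equal times, because of
the enstrophy balance in a co-moving ball. Third, a power law that reaches
the threshold transmits this equivalence to its exponent. The bridge
relation follows when both power laws do so. If one of them does, the
bridge holds if and only if the other does too. Fourth, the time that an
eddy needs to form bounds the rarity of extreme events in a finite record,
and this gives the linear asymptote with the sharp bound (\ref{main2}).

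Several things remain undone. No exponent has been computed. At orders
$n\le4$ we have not established the criterion of Theorem~\ref{T1}. The
transient eddies of Theorem~\ref{T4} gain energy, and we do not know
whether $c=4-h$ is attained by limits of viscous flows. Above all, the
values of $\beta_V$ and $\beta_W$ in real turbulence are unknown.
Simulations suggest that the most extreme events are smoothed at local
Reynolds numbers well above one \cite{BPBY}. By (\ref{main}), a failure of
the bridge relation requires that one of the two sixth order power laws
also stop short of its threshold. This can be tested by measuring where
each of them ends.

\end{document}
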